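\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\teen}{T^{(n)}}
\newcommand{\eren}{R^{(n)}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\title{On the law of an external branch in an arbitrary $\Lambda$-coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\teen$ be the length of an external branch of a $\Lambda$-$n$-coalescent, where $\Lambda$ is any finite measure, of mass $m>0$. We show that, for all $n$ and $t$, the probability $\P(\teen>t)$ lies within a factor $e^{mt}$ of an explicit function of the rate of decrease $\mu$. The constant in this exponent is optimal. The corresponding total variation error is at most $\frac72 mn/\mu(n)$, and this order is attained by the Beta$(2-\alpha,\alpha)$-coalescents with $1<\alpha<2$. We also give an equivalent of the tail which is uniform on the whole time axis, characterize the measures for which it holds, and find the exact order of its error. Finally, we obtain a Poisson limit for the longest external branches of every $\Lambda$-coalescent that comes down from infinity.
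\end{abstract}

\keywords{Coalescent process, Beta-coalescent, external branch, block counting process, rate of convergence}
\subjclass[2020]{60J90, 60J27, 60F05, 92D25}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
The genealogy of a sample of genes is observed only through mutations. Those carried by a single individual fall on the external branches of the tree, and their number is the basis of the neutrality test of Fu and Li \cite{FL}. For species with very uneven offspring numbers, the tree is usually modelled by the coalescents with multiple collisions of Pitman \cite{Pit} and Sagitov \cite{Sag}. One would then like to know the law of an external branch, including its tail, for a given model and a given sample size.

Let $\Lambda$ be a finite measure on $[0,1]$ with mass $m=\Lambda([0,1])>0$. The $\Lambda$-$n$-coalescent $\Pi^{(n)}$ is a Markov chain on the partitions of $\{1,\dots,n\}$, started from singletons. When it has $b$ blocks, any given $k\ge2$ of them merge at rate
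\[
\lambda_{b,k}=\int_{[0,1]}x^{k-2}(1-x)^{b-k}\Lambda(dx).
\]
We realize all the $\Pi^{(n)}$ as restrictions of one process on the partitions of $\mathbb N$. We write $\eren_t$ for the number of blocks of $\Pi^{(n)}_t$, and
\[
\teen_i=\inf\{t:\{i\}\notin\Pi^{(n)}_t\}
\]
for the length of the $i$th external branch. By exchangeability, $\teen=\teen_1$ has the law of a randomly chosen external branch. The \emph{rate of decrease} is
\[
\mu(y)=\int_{[0,1]}\big(yx-1+(1-x)^y\big)x^{-2}\Lambda(dx),\qquad y\ge1,
\]
where the integrand is extended by continuity to $x=0$. The coalescent is \emph{dust-free} if $\int x^{-1}\Lambda(dx)=\infty$, which is equivalent to $\mu(n)/n\to\infty$. Let $v_n$ solve $v_n'=-\mu(v_n)$ with $v_n(0)=n$, and put
\[
H_n(t)=\frac{\mu(v_n(t))}{\mu(n)},\qquad G_n(t)=\E[\mu(\eren_t)].
\]

The following results are known as $n\to\infty$.
\begin{itemize}
\item Limit laws for $\teen$ were found for Kingman's coalescent \cite{BF,CNKR}, for the Bolthausen--Sznitman coalescent \cite{FM} (see also \cite{Yuan}), and for coalescents with dust \cite{Moe}.
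\item Dhersin, Freund, Siri-J\'egousse and Yuan \cite{DFSY} considered measures with no atom at $0$ such that
\begin{equation}\label{eq:hyp}
\rho(s):=\int_{[s,1]}x^{-2}\Lambda(dx)=C_0s^{-\alpha}+O(s^{-\alpha+\zeta}),\qquad s\to0,
\end{equation}
where $C_0>0$ and $1<\alpha<2$. For $\zeta>1-1/\alpha$ they proved that $n^{\alpha-1}\teen\overset{d}{\to}T$, where
\begin{equation}\label{eq:T}
\P(T>t)=(1+C_0\Gamma(2-\alpha)t)^{-\alpha/(\alpha-1)}.
\end{equation}
Under further assumptions, Dhersin and Yuan \cite{DY} obtained the convergence of moments and a second-order expansion of the mean.
\item The most general result, and the closest to ours, is due to Diehl and Kersting \cite[Theorem 4.1]{DK}. For every dust-free $\Lambda$,
\begin{equation}\label{eq:DK}
\sup_{t\ge0}|\P(\teen>t)-H_n(t)|\to0.
\end{equation}
They deduced that $\teen$ has a nontrivial scaling limit if and only if $\mu$ is regularly varying. They also described the longest external branches when $\mu$ is regularly varying with index in $(1,2]$, and in the Bolthausen--Sznitman case. For Kingman's coalescent this had been done in \cite{JK}.
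\end{itemize}

The convergence \eqref{eq:DK} comes without a rate, and it does not determine the size of $\P(\teen>t)$ when this probability is small. We settle both questions.
\begin{itemize}
\item For every $\Lambda$, every $n\ge2$ and every $t\ge0$ (Theorem \ref{th:tail}),
\[
e^{-mt}H_n(t)\le\P(\teen>t)\le\min(e^{mt},4)\,H_n(t).
\]
The factor $e^{-mt}$ cannot be replaced by $e^{-cmt}$ with $c<1$.
\item For every $\Lambda$ and $n$, the total variation distance between the law of $\teen$ and the law with tail $H_n$ is at most $\frac72m(n-1)/\mu(n)$ (Theorem \ref{th:tv}). When $\mu$ is regularly varying with index in $(1,2)$, this order is exact, and we compute the second-order term (Theorem \ref{th:second}). In particular, the limit theorem of \cite{DFSY} holds in total variation, with a rate, for every $\zeta>0$. For the Beta$(2-\alpha,\alpha)$-coalescent the rate is exactly $n^{1-\alpha}$ (Corollary \ref{cor:beta}).
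\item Suppose that $\Lambda\neq m\delta_1$. Then
\[
\sup_{t\ge0}\Big|\frac{\mu(n)\P(\teen>t)}{G_n(t)}-1\Big|\to0
\]
if and only if the coalescent is dust-free and $\Lambda(\{1\})=0$. Whether or not it tends to $0$, we determine this supremum up to a multiplicative constant (Theorem \ref{th:all}).
\item If the coalescent comes down from infinity, the points $nH_n(\teen_i)$, $1\le i\le n$, converge to a Poisson process of unit rate (Theorem \ref{th:max}). Regular variation is not needed.
\end{itemize}

Three points are left open. We do not identify the best constant $c$ in the upper bound $e^{cmt}H_n(t)$, which lies in $[\frac12,1]$. We do not claim that the order $n/\mu(n)$ is attained by every $\Lambda$. We do not treat the longest branches of coalescents that stay infinite.

The proofs in \cite{DFSY,DK} rest on laws of large numbers for the jump chain. We work instead with the Kolmogorov equations, using convexity and monotonicity in the sample size. Our starting point is that $\P(\teen>t)$ is the increment of $n\mapsto\E[\eren_t]$, just as $H_n(t)$ is the derivative of $n\mapsto v_n(t)$. The comparison of the block counting process with a differential equation of this type is due to Berestycki, Berestycki and Limic \cite{BBL}. The first-jump decomposition for external branches is used in \cite{DM,DY}, and the measure $(1-x)\Lambda(dx)$ appears in this context in \cite{DY}.

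\subsection{Organization of the paper}
Section \ref{sec:prel} collects the properties of the rates and the two equations used throughout. The two-sided estimate is proved in Section \ref{sec:tail}, and the total variation bound in Section \ref{sec:tv}. Section \ref{sec:all} deals with the whole time axis. In Section \ref{sec:rv} we specialize to regular variation and to the class \eqref{eq:hyp}. The longest branches are the subject of Section \ref{sec:max}.

\section{Preliminaries}\label{sec:prel}

Put $\gamma_{b,k}=\binom bk\lambda_{b,k}$, $g_b=\sum_k\gamma_{b,k}$ and $\kappa(b)=\mu(b)-\mu(b-1)$. Sums over $k$ run from $2$ to $b$. The first two moments of the binomial law give
\begin{equation}\label{eq:mom}
\sum_k(k-1)\gamma_{b,k}=\mu(b),\qquad \sum_k\frac kb\gamma_{b,k}=\kappa(b),\qquad \sum_kk(k-1)\gamma_{b,k}=mb(b-1).
\end{equation}
Since $(k-1)/(b-1)\le k/b$ and $k\le2(k-1)$, it follows that
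\begin{equation}\label{eq:mom2}
\sum_k(k-1)^2\gamma_{b,k}\le m(b-1)^2,\qquad \sum_kk^2\gamma_{b,k}\le2mb^2.
\end{equation}
The measure $\Lambda_b=\sum_k\frac{k(k-1)}{b(b-1)}\gamma_{b,k}\delta_{k/b}$ is the $\Lambda(dx)$-mixture of the laws of $(2+\mathrm{Bin}(b-2,x))/b$. Hence $\Lambda_b\to\Lambda$ weakly, and for $0<\delta<1$,
\begin{equation}\label{eq:big}
\limsup_{b\to\infty}\sum_{k>(1-\delta)b}\gamma_{b,k}\le(1-\delta)^{-2}\Lambda([1-\delta,1]).
\end{equation}

Let $\cc$ be the cone of $C^2$ functions $\psi$ on $[0,\infty)$ such that $\psi(0)=0$ and $\psi'$ is nonnegative, nondecreasing and concave. For $\psi\in\cc$, the function $\psi(y)/y$ is nondecreasing, the functions $\psi'(y)/y$ and $\psi(y)/y^2$ are nonincreasing, and
\begin{equation}\label{eq:cone}
\psi(y)\le y\psi'(y)\le2\psi(y),\qquad y\psi''(y)\le\psi'(y).
\end{equation}
We have $\mu(1)=0$, $\mu'(1)>0$ and
\[
\mu''(y)=\int(1-x)^y\log^2(1-x)\,x^{-2}\Lambda(dx).
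\]
Thus $\mu(1+\cdot)\in\cc$; compare \cite[Lemma 3.1]{DK}. As $\mu(2)=m$, we obtain for $2\le j\le n$
\begin{equation}\label{eq:ratio}
\frac{n-1}{j-1}\le\frac{\mu(n)}{\mu(j)}\le\Big(\frac{n-1}{j-1}\Big)^2,\qquad \eta_n:=\frac{m(n-1)}{\mu(n)}\le1.
\end{equation}

For $\psi\in\cc$, let $w(y,t)$ solve $\partial_tw=-\psi(w)$ with $w(y,0)=y\ge0$, and let $h=\partial_yw$. The variational equation and the flow property give
\begin{gather}
h(y,t)=\exp\Big(-\int_0^t\psi'(w(y,s))\,ds\Big),\qquad \psi(w)=\psi(y)h,\label{eq:h}\\
\partial_tw=-\psi(y)\partial_yw,\qquad \partial_th=-\psi(y)\partial_yh-\psi'(y)h.\label{eq:pde}
\end{gather}
By \eqref{eq:h}, $h$ is nonincreasing in $y$, so $w$ is concave in $y$. Then $\psi'(w)$ is concave in $y$, so $h$ is log-convex in $y$. These properties are familiar for continuous-state branching processes. If $\psi(y)>0$, we also have
\begin{equation}\label{eq:dh}
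0\le-\partial_yh=h\,\frac{\psi'(y)-\psi'(w)}{\psi(y)}\le\frac{2h}y.
\end{equation}
From now on, $\psi$, $w$ and $h$ without decoration refer to $\psi=\mu(1+\cdot)$. Thus $v_n(t)=1+w(n-1,t)$ and $H_n(t)=h(n-1,t)$. The function $H_n$ decreases strictly from $1$ to $0$.

Write $P_n(t)=\P(\teen>t)$ and $U_n(t)=\E[\eren_t]$. The difference $\eren_t-R^{(n-1)}_t$ is the indicator of $\{\teen_n>t\}$, so $U_n-U_{n-1}=P_n$. The forward equation reads $-U_n'=G_n$, and the backward equation reads $-U_n'=\sum_k\gamma_{n,k}(U_n-U_{n-k+1})$. Therefore
\begin{equation}\label{eq:key}
G_n(t)=\sum_{k=2}^n\gamma_{n,k}\sum_{j=n-k+2}^nP_j(t).
\end{equation}
The events ``$j$ lies in the block of $1$ at time $t$'', $j\ge2$, are exchangeable. By de Finetti's theorem, $P_n(t)=\E[(1-F_t)^{n-1}]$ for some $[0,1]$-valued variable $F_t$. Hence $P_n(t)$ is nonincreasing and log-convex in $n$. With \eqref{eq:key} and $\int_0^\infty G_n=n-1$, this gives
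\begin{equation}\label{eq:upper}
\mu(n)P_n(t)\le G_n(t),\qquad \E[\teen]\le\frac{n-1}{\mu(n)}.
\end{equation}

A merger of $k$ blocks out of $n$ spares a given block with probability $1-k/n$. So, for $n\ge2$,
\begin{equation}\label{eq:back}
P_n'=(\ca P)_n,\qquad (\ca f)_n:=\sum_{k=2}^{n-1}\gamma_{n,k}\Big(1-\frac kn\Big)(f_{n-k+1}-f_n)-\kappa(n)f_n.
\end{equation}
The matrix $\ca$ is triangular with nonnegative off-diagonal entries. For such a matrix, a subsolution $f'\le\ca f$ stays below the solution with the same initial value. We refer to this as the comparison principle.

\section{A two-sided estimate for the tail}\label{sec:tail}

\begin{theo}\label{th:tail}
For every $\Lambda$, $n\ge2$ and $t\ge0$,
\begin{equation}\label{eq:main}
e^{-mt}H_n(t)\le\P(\teen>t)\le\frac{G_n(t)}{\mu(n)}\le\min(e^{mt},4)\,H_n(t).
\end{equation}
There is no $c<1$ such that the first inequality holds for all $\Lambda$, $n$ and $t$ with $e^{-cmt}$ in place of $e^{-mt}$.
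\end{theo}

In particular $\P(\teen>t_n)\sim H_n(t_n)$ for every sequence $t_n\to0$, however small these probabilities are. The proof uses Lemmas \ref{lem:super} and \ref{lem:mono}, which are established afterwards.

\begin{proof}
\noindent\textbf{Upper bounds.}
The middle inequality is \eqref{eq:upper}, and Lemma \ref{lem:super} gives $G_n(t)\le e^{mt}\mu(v_n(t))$. For the constant $4$, write $w_r=w(n-1,r)$ and put $s=w_t/(2\psi(w_t))$. For $r\le t$,
\[
\frac{d}{dr}\frac1{w_r}=\frac{\psi(w_r)}{w_r^2}\le\frac{\psi(w_t)}{w_t^2}.
\]
Hence $w_{(t-s)\vee0}\le2w_t$. If $t\le s$, then $G_n(t)\le\psi(n-1)\le\psi(2w_t)\le4\psi(w_t)$. If $t>s$, we use that $G_n=-U_n'$ is nonincreasing, and Lemma \ref{lem:super}:
\[
sG_n(t)\le U_n(t-s)-1\le w_{t-s}\le2w_t.
\]
Again $G_n(t)\le4\psi(w_t)$.

\smallskip\noindent\textbf{Lower bound.}
Let $\hat\gamma,\hat\psi,\hat h$ be associated with the measure $(1-x)\Lambda(dx)$, which may be zero. For $k\le n-1$ we have $\gamma_{n,k}(1-k/n)=\hat\gamma_{n-1,k}$. By \eqref{eq:mom},
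\[
\hat\psi(n-2)=\sum_k\gamma_{n,k}\Big(1-\frac kn\Big)(k-1)=\mu(n)-m(n-1),\qquad n\ge2.
\]
Thus $\kappa(n)=m+\hat\psi(n-2)-\hat\psi(n-3)$ for $n\ge3$, while $\kappa(2)=m$. In both cases $\kappa(n)\le m+\hat\psi'(n-2)$.

Set $f_n(t)=e^{-mt}\hat h(y,t)$ with $y=n-2$. The convexity of $\hat h$ in $y$ and \eqref{eq:pde} give
\[
(\ca f)_n\ge e^{-mt}\big(-\hat\psi(y)\partial_y\hat h-(m+\hat\psi'(y))\hat h\big)=f_n'.
\]
As $f_n(0)=1$, the comparison principle yields
\[
P_n(t)\ge e^{-mt}\hat h(n-2,t)\ge e^{-mt}\hat h(n-1,t).
\]
The function $\psi-\hat\psi$ is associated with the measure $x\Lambda(dx)$, so it belongs to $\cc$. Lemma \ref{lem:mono} then gives $\hat h(n-1,t)\ge H_n(t)$.

\smallskip\noindent\textbf{Optimality.}
Take $\Lambda=\delta_1+\varepsilon\delta_0$, and mark with a superscript $0$ the quantities associated with $\varepsilon\delta_0$. Then $P_n(t)=e^{-t}P_n^0(t)\le e^{-(1-\varepsilon)t}H_n^0(t)$. Both $\psi$ and $\psi^0$ have the form $\varepsilon y^2/2+\beta y$ with $\beta>0$. For such a function, solving the differential equation gives
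\[
\lim_{y\to\infty}\psi(w(y,t))=\frac{\beta^2}{2\varepsilon\sinh^2(\beta t/2)}=\frac2{\varepsilon t^2}(1+O(t^2)),\qquad t\to0.
\]
Since $\mu(n)\sim\mu^0(n)$, we get
\[
\limsup_{n\to\infty}P_n(t)/H_n(t)\le e^{-(1-\varepsilon)t}(1+O(t^2)).
\]
Here $m=1+\varepsilon$, so any admissible $c$ is at least $(1-\varepsilon)/(1+\varepsilon)$. Let $\varepsilon\to0$.
\end{proof}

\begin{rem}
For $\Lambda=\delta_0$ and $n=2$ we have $\log(P_2(t)/H_2(t))\sim t/2$ as $t\to0$. So the constant in the upper exponent cannot be smaller than $1/2$.
\end{rem}

\begin{lem}\label{lem:super}
For all $n\ge2$ and $t\ge0$,
\[
U_n(t)\le v_n(t),\qquad G_n(t)\le e^{mt}\mu(v_n(t)),\qquad \E[(\mu\mu')(\eren_t)]\le e^{3mt}(\mu\mu')(v_n(t)).
\]
\end{lem}

\begin{proof}
Consider a nonnegative nondecreasing $C^1$ function $\Phi$ such that, for $y>0$ and $0\le\delta\le1$,
\begin{equation}\label{eq:breg}
\Phi((1-\delta)y)\le\Phi(y)-\delta y\Phi'(y)+c\,\delta^2\Phi(y).
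\end{equation}
The function $\Phi(y)=y$ satisfies this with $c=0$. The function $\Phi=\psi$ satisfies it with $c=1$. Indeed $\psi'(s)\ge s\psi'(y)/y$ for $s\le y$, so
\[
\int_{(1-\delta)y}^y(\psi'(y)-\psi'(s))\,ds\le\tfrac12\delta^2y\psi'(y)\le\delta^2\psi(y).
\]
The function $\Phi=\psi\psi'$ satisfies it with $c=3$. To see this, put $p=y\psi'(y)/\psi(y)\le2$ and $q=y\psi''(y)/\psi'(y)\le1$. The previous case and the concavity of $\psi'$ give
\[
\frac{\Phi((1-\delta)y)}{\Phi(y)}\le(1-p\delta+\delta^2)(1-q\delta)\le1-(p+q)\delta+3\delta^2.
\]

Now let $F(y,t)=\Phi(w(y,t))$. By concavity, $w((1-\delta)y,t)\le(1-\delta')w(y,t)$, where $\delta'=\delta yh/w\le\delta$. Applying \eqref{eq:breg} at the point $w(y,t)$ with $\delta'$, we see that $F(\cdot,t)$ also satisfies \eqref{eq:breg}. For $y=b-1\ge1$, we deduce from \eqref{eq:mom}, \eqref{eq:mom2} and \eqref{eq:pde} that
\[
\sum_k\gamma_{b,k}\big(F(y-k+1,t)-F(y,t)\big)\le-\psi(y)\partial_yF+cmF=\partial_tF+cmF.
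\]
At the absorbing state $y=0$ we have $\partial_tF=0$. So $e^{cm(t-s)}F(\eren_s-1,t-s)$, $0\le s\le t$, is a supermartingale. This gives $\E[\Phi(\eren_t-1)]\le e^{cmt}\Phi(w(n-1,t))$.
\end{proof}

\begin{lem}\label{lem:mono}
Suppose that $\psi=\hat\psi+\chi$ with $\hat\psi,\chi\in\cc$. Then $h(y,t)\le\hat h(y,t)$ for all $y>0$ and $t\ge0$.
\end{lem}

\begin{proof}
For $0<\theta\le1$, the function $\psi_\theta=\hat\psi+\theta\chi$ is in $\cc$ and is positive on $(0,\infty)$. Its flow $w=w_\theta(y,t)$ is determined by $\int_w^ydx/\psi_\theta(x)=t$. Hence $\partial_\theta w=-\psi_\theta(w)\int_w^y\chi\psi_\theta^{-2}$. Since $h_\theta=\psi_\theta(w)/\psi_\theta(y)$,
\[
\partial_\theta\log h_\theta=\frac{\chi(w)}{\psi_\theta(w)}-\frac{\chi(y)}{\psi_\theta(y)}-\int_w^y\frac{\psi_\theta'(w)\chi(x)}{\psi_\theta(x)^2}\,dx.
\]
For $x\ge w$ we have $\psi_\theta'(w)\ge w\psi_\theta'(x)/x$ and $\chi(x)\ge x\chi(w)/w$. So the integral is at least $\chi(w)(1/\psi_\theta(w)-1/\psi_\theta(y))$, and
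\[
\partial_\theta\log h_\theta\le\frac{\chi(w)-\chi(y)}{\psi_\theta(y)}\le0.
\]
By \eqref{eq:h}, $h_\theta$ is continuous at $\theta=0$, and the claim follows.
\end{proof}

\section{Approximation in total variation}\label{sec:tv}

Let $S^{(n)}$ be a random variable with $\P(S^{(n)}>t)=H_n(t)$. We write $\dtv(X,Y)=\sup_A|\P(X\in A)-\P(Y\in A)|$.

\begin{theo}\label{th:tv}
For every $\Lambda$ and every $n\ge2$,
\[
\dtv(\teen,S^{(n)})\le\frac72\,\frac{m(n-1)}{\mu(n)}.
\]
\end{theo}

\begin{proof}
Let $f_n=-P_n'$ be the density of $\teen$. By Lemma \ref{lem:dens} below, $f_j\ge\frac{j-1}{n-1}f_n$ for $2\le j\le n$. Differentiating \eqref{eq:key} and using \eqref{eq:mom2}, we get
\[
-G_n'\ge f_n\sum_k\gamma_{n,k}\Big(k-1-\frac{(k-1)(k-2)}{2(n-1)}\Big)\ge\mu(n)\Big(1-\frac{\eta_n}2\Big)f_n.
\]
On the other hand, $\sum_k\gamma_{b,k}(\mu(b)-\mu(b-k+1))\le\mu(b)\mu'(b)$ by convexity. The forward equation and Lemma \ref{lem:super} thus give
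\[
-G_n'(t)\le\E[(\mu\mu')(\eren_t)]\le e^{3mt}(\mu\mu')(v_n(t))=-e^{3mt}\mu(n)H_n'(t).
\]
So the density $-H_n'$ of $S^{(n)}$ is at least $(1-3mt-\eta_n/2)f_n$. By \eqref{eq:upper},
\[
\dtv(\teen,S^{(n)})=\int_0^\infty(f_n+H_n')^+\,dt\le3m\E[\teen]+\frac{\eta_n}2\le\frac72\eta_n.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:dens}
For each $t\ge0$, the sequence $f_n(t)/(n-1)$, $n\ge2$, is nonincreasing.
\end{lem}

\begin{proof}
We have $f_n=G_n-G_{n-1}$. By exchangeability, it follows that
\[
f_n(t)=\E[\kappa(\eren_t);\teen_1>t].
\]
Also $\kappa(b)=\sum_{i=0}^{b-2}\int(1-x)^i\Lambda(dx)$. With $\kappa(1)=0$, this shows that $\kappa(b-1)\ge\kappa(b)(1-\frac1{b-1})$ for $b\ge2$.

Delete from $\Pi^{(n+1)}_t$ a uniformly chosen element of $\{2,\dots,n+1\}$. After relabelling, the result has the law of $\Pi_t^{(n)}$. Suppose that $\Pi^{(n+1)}_t$ has $b$ blocks, one of which is $\{1\}$. Then $\{1\}$ is still a block after the deletion, and the number of blocks drops to $b-1$ with probability at most $(b-1)/n$. The conditional mean of $\kappa$ after the deletion is therefore at least $\kappa(b)(1-1/n)$. Hence $f_n(t)\ge(1-1/n)f_{n+1}(t)$.
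\end{proof}

\section{The tail on the whole time axis}\label{sec:all}

When $t$ is not small, Theorem \ref{th:tail} no longer gives an equivalent of the tail. We now show that the middle inequality in \eqref{eq:main} is asymptotically an equality, uniformly in $t$. Put
\begin{gather*}
\Delta_n=\sup_{t\ge0}\Big(1-\frac{\mu(n)\P(\teen>t)}{G_n(t)}\Big),\\
D_{n,k}=\sum_{j=n-k+2}^n\Big(\frac1{\mu(j)}-\frac1{\mu(n)}\Big),\qquad
\varepsilon_n=\sum_{k=2}^n\gamma_{n,k}\min\Big(\frac1m,D_{n,k}\Big).
\end{gather*}
The quantity under the supremum is nonnegative by \eqref{eq:upper}. It vanishes identically for $\Lambda=m\delta_1$, a trivial case which we set aside.

\begin{theo}\label{th:all}
Let $\Lambda\ne m\delta_1$. There is a constant $c>0$, depending on $\Lambda$, such that
\[
c\,\varepsilon_n\le\Delta_n\le2\varepsilon_n\qquad\text{for all }n\ge2.
\]
Moreover, $\Delta_n\to0$ if and only if the coalescent is dust-free and $\Lambda(\{1\})=0$.
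\end{theo}

If $\Lambda(\{1\})=0$, the coalescent comes down from infinity exactly when
\begin{equation}\label{eq:cdi}
\int_2^\infty\frac{dy}{\mu(y)}<\infty,
\end{equation}
see \cite{Sch}. This condition implies that it is dust-free.

\begin{cor}\label{cor:fixed}
Assume \eqref{eq:cdi} and $\Lambda(\{1\})=0$, and let $R_t=\lim_n\eren_t$. Then, for every $t>0$,
\[
\lim_{n\to\infty}\mu(n)\P(\teen>t)=\E[\mu(R_t)]\in(0,\infty).
\]
\end{cor}

Indeed, $G_n(t)$ increases to $\E[\mu(R_t)]$. The limit is finite by \eqref{eq:main}, because $\sup_nv_n(t)<\infty$ under \eqref{eq:cdi}.

\begin{proof}[Proof of Theorem \ref{th:all}]
By \eqref{eq:key},
\begin{equation}\label{eq:gap}
G_n-\mu(n)P_n=\sum_k\gamma_{n,k}\sum_{j=n-k+2}^n(P_j-P_n).
\end{equation}
Lemma \ref{lem:harnack} below and \eqref{eq:ratio} give
\begin{equation}\label{eq:harnack}
\frac{P_n}{P_j}\ge\Big(\frac{j-1}{n-1}\Big)^2\ge\Big(\frac{\mu(j)}{\mu(n)}\Big)^2,\qquad2\le j\le n.
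\end{equation}
Since $P_j\le G_j/\mu(j)\le G_n/\mu(j)$, we obtain
\[
P_j-P_n\le\frac{G_n}{\mu(j)}\Big(1-\frac{\mu(j)^2}{\mu(n)^2}\Big)\le2G_n\Big(\frac1{\mu(j)}-\frac1{\mu(n)}\Big).
\]
So the inner sum in \eqref{eq:gap} is at most $2G_nD_{n,k}$. It is also at most $U_n-1\le G_n/m$, by \eqref{eq:ratio}. This proves $\Delta_n\le2\varepsilon_n$. The reverse bound is Lemma \ref{lem:lower}.

It remains to decide when $\varepsilon_n\to0$. With $s_j=(n-j)/(n-1)$, \eqref{eq:ratio} gives
\[
\frac{s_j}{\mu(n)}\le\frac1{\mu(j)}-\frac1{\mu(n)}\le\frac{2s_j}{(1-s_j)^2\mu(n)},\qquad\text{and}\qquad\sum_{j=n-k+2}^ns_j=\frac{(k-1)(k-2)}{2(n-1)}.
\]
If $k\le(1-\delta)n$, then $1-s_j\ge\delta$ for all $j$ in this sum. By \eqref{eq:mom2},
\begin{equation}\label{eq:epsup}
\varepsilon_n\le\frac{\eta_n}{\delta^2}+\sum_{k>(1-\delta)n}\gamma_{n,k}\min\Big(\frac1m,D_{n,k}\Big).
\end{equation}
If the coalescent is dust-free and $\Lambda(\{1\})=0$, then \eqref{eq:big} shows that $\varepsilon_n\to0$.

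Conversely, the lower bound $\frac{(k-1)(k-2)}{2(n-1)\mu(n)}$ for $D_{n,k}$ does not exceed $1/m$, and $(k-1)(k-2)\ge k(k-1)/3$ for $k\ge3$. Hence
\begin{equation}\label{eq:epslow}
\varepsilon_n\ge\frac{n(m-\lambda_{n,2})}{6\mu(n)}.
\end{equation}
If there is dust, then $\lambda_{n,2}\to\Lambda(\{0\})=0$ and $\mu(n)/n$ is bounded, so $\liminf\varepsilon_n>0$. Finally, the term $k=n$ alone gives $\varepsilon_n\ge\Lambda(\{1\})/(2m)$ for $n\ge3$.
\end{proof}

\begin{lem}\label{lem:harnack}
For every $\Lambda$ and $t\ge0$, the sequence $n(n-1)P_n(t)$, $n\ge2$, is nondecreasing.
\end{lem}

\begin{proof}
Put $W_n=n(n-1)P_n$, $W_1=0$ and $I_n=W_n-W_{n-1}$. By \eqref{eq:back}, $W_n'=\sum_{j=2}^na_{n,j}W_j$, where
\[
a_{n,n}=-g_n,\qquad a_{n,j}=\frac{n-1}j\,\gamma_{n,n-j+1}\quad(2\le j<n).
\]
With $A_{n,i}=\sum_{j=i}^na_{n,j}$, this gives
\[
I_{n+1}'=-g_{n+1}I_{n+1}+\sum_{i=2}^n(A_{n+1,i}-A_{n,i})I_i.
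\]
All the $I_n(0)$ are positive, and $I_2=2e^{-mt}$. By induction, it is enough to show that $A_{n+1,i}\ge A_{n,i}$ for $2\le i\le n$. Both sides are integrals of polynomials against $\Lambda$, so we may assume that $\Lambda=x^2\delta_x$ with $0<x<1$.

Let $q=1-x$ and let $B_l$ be binomial with parameters $(l,q)$. Then $a_{n,j}=\frac{n-1}{(n+1)q}\P(B_{n+1}=j)$ for $j<n$, and $g_n=1-q^n-nq^{n-1}x$. Writing $\sigma=\P(i\le B_{n+1}\le n-1)$, we have
\begin{gather*}
q(A_{n,i}+1)=\frac{n-1}{n+1}\,\sigma+q^{n+1}+nq^nx,\\
\P(i\le B_{n+2}\le n)=\sigma+q\P(B_{n+1}=i-1)+(n+1)q^nx^2.
\end{gather*}
It follows that
\[
q(A_{n+1,i}-A_{n,i})=\frac{2\sigma}{(n+1)(n+2)}+\frac n{n+2}\big(q\P(B_{n+1}=i-1)-q^nx^2\big).
\]
Note that $\P(B_{n+1}=n-1)=\binom{n+1}2q^{n-1}x^2$. If $i=n$, the last bracket is therefore nonnegative. If $i<n$, the first term is at least $\frac n{n+2}q^{n-1}x^2$. In both cases the right-hand side is nonnegative.
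\end{proof}

\begin{lem}\label{lem:lower}
If $\Lambda\ne m\delta_1$, there is $c>0$ such that $\Delta_n\ge c\,\varepsilon_n$ for all $n\ge2$.
\end{lem}

\begin{proof}
We let $t\to\infty$. The assumption means that $\lambda_{3,2}>0$. Hence $g_b\ge g_3=m+2\lambda_{3,2}>m=g_2$ for $b\ge3$. It follows that $e^{mt}\P(\eren_t\ge3)\to0$, and that $e^{mt}\P(\eren_t=2)$ has a finite limit $r_n$, with $r_1=0$ and $r_2=1$. Therefore
\[
e^{mt}G_n(t)\to mr_n,\qquad e^{mt}P_n(t)\to\pi_n:=r_n-r_{n-1}.
\]
The relations \eqref{eq:key}, \eqref{eq:upper}, \eqref{eq:gap} and \eqref{eq:harnack} pass to the limit. In particular $(\pi_n)_{n\ge2}$ is positive, nonincreasing and log-convex, $\pi_n\le mr_n/\mu(n)$, and
\begin{equation}\label{eq:lim}
\Delta_n\ge\frac1{mr_n}\sum_k\gamma_{n,k}\sum_{j=n-k+2}^n(\pi_j-\pi_n).
\end{equation}

\smallskip\noindent\textbf{A lower bound for $\pi_n$.}
Since $\Lambda(\{1\})<m$, by \eqref{eq:big} there are $\delta>0$ and $m'<m$ such that $\sum_{k>(1-\delta)n}\gamma_{n,k}\le m'$ for large $n$. In the limit form of \eqref{eq:key}, we bound the inner sum by $r_n$ when $k>(1-\delta)n$, and we use $\pi_j\le\delta^{-2}\pi_n$ otherwise. This gives $mr_n\le m'r_n+\delta^{-2}\mu(n)\pi_n$ for large $n$. So there is $c_1>0$ such that
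\begin{equation}\label{eq:pi}
\pi_n\ge c_1mr_n/\mu(n)\qquad\text{for all }n\ge2.
\end{equation}

\smallskip\noindent\textbf{A lower bound for $\pi_j-\pi_n$.}
As $\mu(3)=2m+\lambda_{3,2}$, we have $\theta:=2m/\mu(3)<1$. For $l\ge3$, \eqref{eq:ratio} gives
\begin{equation}\label{eq:r}
\frac{r_{l-1}}{r_l}\ge1-\frac m{\mu(l)}\ge1-\frac\theta{l-1}\ge\Big(\frac{l-2}{l-1}\Big)^\theta.
\end{equation}
Hence, for $N\ge n\ge2$,
\[
\frac{\pi_N}{\pi_n}\le\frac{r_N\mu(n)}{c_1r_n\mu(N)}\le\frac1{c_1}\Big(\frac{n-1}{N-1}\Big)^{1-\theta}.
\]
We can thus fix an integer $K\ge1$ such that $\pi_{n+K(n-1)}\le\pi_n/2$ for all $n\ge2$. By log-convexity, $\pi_n/\pi_j\le2^{-s_j/K}$ for $2\le j\le n$, where $s_j=(n-j)/(n-1)$. Consequently
\[
1-\frac{\pi_n}{\pi_j}\ge\frac{s_j}{2K}\ge\frac1{4K}\Big(1-\frac{\mu(j)}{\mu(n)}\Big).
\]
With $d_j=1/\mu(j)-1/\mu(n)$ and \eqref{eq:pi}, this yields $\pi_j-\pi_n\ge c_1mr_jd_j/(4K)$.

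\smallskip\noindent\textbf{Conclusion.}
Put $\Sigma_j=\sum_{l=j+1}^nd_l$. We have $m/\mu(l)\le1/2$ for $l\ge3$, and $m(n-j)/\mu(n)\le1$. So the first inequality in \eqref{eq:r} gives, for $j\ge2$,
\[
\frac{r_j}{r_n}\ge\exp\Big(-2m\sum_{l=j+1}^n\frac1{\mu(l)}\Big)\ge e^{-2}e^{-2m\Sigma_j}.
\]
Since $d_j=\Sigma_{j-1}-\Sigma_j$ and $\Sigma_{n-k+1}=D_{n,k}$,
\[
\sum_{j=n-k+2}^nd_je^{-2m\Sigma_j}\ge\int_0^{D_{n,k}}e^{-2mu}\,du\ge\frac{1-e^{-2}}2\min\Big(\frac1m,D_{n,k}\Big).
\]
Inserting these bounds in \eqref{eq:lim} proves the lemma.
\end{proof}

\begin{rem}
For Kingman's coalescent, $\varepsilon_n=0$. For Beta$(2-\alpha,\alpha)$ with $1\le\alpha<2$, we have $\gamma_{n,k}=O(n^{-\alpha}(n-k+1)^{\alpha-1})$ when $k>n/2$. The sum in \eqref{eq:epsup} with $\delta=1/2$ is then $O(n^{-\alpha}\sum_{j=2}^nj^\alpha/\mu(j))=O(n/\mu(n))$. Together with \eqref{eq:epslow}, this shows that $\Delta_n\asymp n^{1-\alpha}$ for $1<\alpha<2$, and that $\Delta_n\asymp1/\log n$ for the Bolthausen--Sznitman coalescent.
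\end{rem}

\section{The regularly varying case}\label{sec:rv}

Suppose that $\mu$ is regularly varying at infinity with index $\alpha\in(1,2)$. This forces $\Lambda(\{0\})=0$. Put
\[
a=\alpha-1,\qquad \omega(s)=(1+as)^{-1/a},\qquad \ell_n=n/\mu(n).
\]
The uniform convergence theorem for regularly varying functions, applied to $\int_w^ydx/\psi(x)=t$, shows that for $z>0$ and $s\ge0$,
\begin{equation}\label{eq:scal}
\frac{w(nz,s\ell_n)}n\to z\,\omega(z^as),\qquad h(nz,s\ell_n)\to\ch(z,s):=\omega(z^as)^\alpha.
\end{equation}
By convexity, the second convergence is locally uniform in $z>0$, and so is the convergence of the derivatives in $z$.

\begin{theo}\label{th:second}
For every $s\ge0$,
\[
\P(\teen>s\ell_n)=H_n(s\ell_n)+\ell_n\Theta(s)+o(\ell_n),
\]
where, with $q=1-x$,
\[
\Theta(s)=\int_{(0,1]}\Big(q\,\frac{\omega(q^as)-\omega(s)}{1-q^a}-qs\,\omega(s)^\alpha-\frac{\alpha a}2\,xs^2\omega(s)^{2\alpha-1}\Big)\frac{\Lambda(dx)}{x^2}.
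\]
Moreover $\Theta(s)\sim-\frac\alpha2\mu(\alpha)s^2$ as $s\to0$. Consequently, both $\dtv(\teen,S^{(n)})$ and $\sup_t|\P(\teen>t)-H_n(t)|$ are of exact order $n/\mu(n)$.
\end{theo}

\begin{proof}
The matrix $\ca$ is the generator of $\eren$ killed at time $\teen$. Differentiating $r\mapsto\E[H_{\eren_r}(t-r);\teen>r]$, we get
\begin{equation}\label{eq:duh}
P_n(t)-H_n(t)=\int_0^t\E[\ce(\eren_r,t-r);\teen>r]\,dr,
\end{equation}
where $\ce(b,t)=(\ca H)_b(t)-H_b'(t)$. By \eqref{eq:pde}, with $y=b-1$,
\begin{gather*}
\ce(b,t)=\sum_k\gamma_{b,k}\,e_{b,k}+(\mu'(b)-\kappa(b))h(y,t),\\
e_{b,k}=\Big(1-\frac kb\Big)\big(h(b-k,t)-h(y,t)\big)+(k-1)\partial_yh(y,t).
\end{gather*}
Here $0\le\mu'(b)-\kappa(b)\le\mu''(b-1)$, which tends to $\Lambda(\{0\})=0$.

Differentiating \eqref{eq:dh} and using \eqref{eq:cone}, in particular $\psi\psi''\le(\psi')^2$, we find $|\partial_y^2h|\le C/y^2$ with an absolute constant $C$. It follows that $|e_{b,k}|\le C'k^2/b^2$, by Taylor's formula if $k\le b/2$, and by \eqref{eq:dh} and $h\le1$ otherwise. Thus $\ce$ is bounded.

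Let $b/n\to z>0$ and $t=u\ell_n$. The sum over $k$ is the integral of $e_{b,k}\,b(b-1)/(k(k-1))$ against $\Lambda_b$. This integrand is uniformly bounded. By \eqref{eq:scal}, it converges uniformly on $\{k/b\ge\delta\}$ for each $\delta>0$; near $k/b=1$ we use the factor $1-k/b$. Since $\Lambda_b\to\Lambda$ and $\Lambda(\{0\})=0$,
\begin{equation}\label{eq:Elim}
\ce(b,u\ell_n)\to\int_{(0,1]}\Big(q\big(\ch(qz,u)-\ch(z,u)\big)+xz\,\partial_z\ch(z,u)\Big)\frac{\Lambda(dx)}{x^2}.
\end{equation}

Next, $\eren_t+\int_0^t\mu(\eren_r)dr$ is a martingale with variance at most $mn^2t$, by \eqref{eq:mom2}. The function $\mu$ has Lipschitz constant $O(1/\ell_n)$ on $[1,n]$, and $\ell_n\to0$. Doob's inequality, Gronwall's lemma and \eqref{eq:scal} show that $\eren_{r\ell_n}/n\to\omega(r)$ in probability. Also $P_n(r\ell_n)\to\omega(r)^\alpha$, by Theorem \ref{th:tail}. Put
\[
J(q,r)=\omega(r)^\alpha\,\ch(q\omega(r),s-r)=\big(1+ar+aq^a(s-r)\big)^{-\alpha/a}.
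\]
By \eqref{eq:duh}, \eqref{eq:Elim} and dominated convergence, $(P_n-H_n)(s\ell_n)/\ell_n$ tends to
\[
\int_{(0,1]}\int_0^s\Big(q\big(J(q,r)-J(1,r)\big)+x\,\partial_qJ(1,r)\Big)dr\,\frac{\Lambda(dx)}{x^2}.
\]
Integrating in $r$ gives $\Theta(s)$.

As $s\to0$, the inner integrand equals $-\alpha(s-r)(q^\alpha-1+\alpha x)+O(s^2x^2)$, uniformly in $x$ and $r$. This gives the stated equivalent of $\Theta$. Since $\mu(\alpha)>0$, the function $\Theta$ is not identically zero, and the last assertion follows from Theorem \ref{th:tv}.
\end{proof}

We now return to the class \eqref{eq:hyp}. Set $\varphi_y=y^{-\min(\zeta,\alpha-1)}$ if $\zeta\ne\alpha-1$, and $\varphi_y=y^{1-\alpha}\log y$ if $\zeta=\alpha-1$.

\begin{cor}\label{cor:beta}
Assume $\Lambda(\{0\})=0$ and \eqref{eq:hyp} for some $\zeta>0$, and let $T$ have the law \eqref{eq:T}. Then
\[
\dtv(n^{\alpha-1}\teen,T)=O(\varphi_n).
\]
For the Beta$(2-\alpha,\alpha)$-coalescent, this distance is of exact order $n^{1-\alpha}$.
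\end{cor}

\begin{proof}
Put $c=C_0\Gamma(2-\alpha)/a$. By Fubini's theorem,
\[
\mu(y)=y\int_0^1\big(1-(1-s)^{y-1}\big)\rho(s)\,ds.
\]
Insert \eqref{eq:hyp} in this formula and in its derivative. Since $\int_0^1\min(1,ys)s^{\zeta-\alpha}ds=O(y^a\varphi_y)$, we obtain for $y\ge2$
\[
\mu(y)=cy^\alpha(1+O(\varphi_y)),\qquad\mu'(y)=\alpha cy^a(1+O(\varphi_y)).
\]
Let $\bar v=(n^{-a}+act)^{-1/a}$ and $v=v_n(t)$. The variable $n^{-a}T$ has tail $\bar H(t)=(\bar v/n)^\alpha$ and density $\alpha c\,\bar v^{2\alpha-1}n^{-\alpha}$. The density of $S^{(n)}$ is $\mu(v)\mu'(v)/\mu(n)$. From $t=\int_v^ndy/\mu(y)$ we get $\bar v^{-a}=v^{-a}(1+O(\varphi_v))$ for $v\ge2$. So the ratio of the two densities is $1+O(\varphi_v)$ as long as $v$ exceeds a suitable constant $y_0$. Therefore
\[
\dtv(S^{(n)},n^{-a}T)\le\frac{\mu(y_0)}{\mu(n)}+\frac C{\mu(n)}\int_{y_0}^n\varphi_y\,\mu'(y)\,dy=O(\varphi_n).
\]
The first claim now follows from Theorem \ref{th:tv}.

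In the Beta case $m=1$ and $\zeta=1$, so $\varphi_n=n^{-a}$. Beta integrals give
\[
\mu(y)=\frac{\Gamma(y+\alpha)}{a\,\Gamma(\alpha+1)\Gamma(y)}-\frac ya,\qquad\text{whence}\qquad\mu'(y)=\alpha cy^a-\frac1a+O(y^{a-1}).
\]
Fix $\tau\in(0,1]$. On the time interval $[0,\tau n^{-a}]$, both $v$ and $\bar v$ are of order $n$, and $(v^{-a})'=ac+O(n^{-a})$. Hence $v^a-\bar v^a=O(\tau)$ there. We have $\bar H(t)=\exp(-\int_0^t\alpha c\,\bar v^a)$. By \eqref{eq:h} and Theorem \ref{th:tail}, at $t=\tau n^{-a}$,
\[
\log\frac{P_n(t)}{\bar H(t)}\ge\tau n^{-a}\Big(\frac1a-1+O(\tau)+o(1)\Big).
\]
Since $a<1$, a small fixed $\tau$ gives $P_n(t)-\bar H(t)\ge c'n^{-a}$ for large $n$, with $c'>0$.
\end{proof}

\section{The longest external branches}\label{sec:max}

The next result removes the assumption of regular variation from \cite[Theorem 1.5]{DK}. It also covers index $1$, for instance $\mu(y)\sim y(\log y)^\beta$ with $\beta>1$. As in \cite{DFSY,DK}, we condition on the block counting process. Factorial moments are used for the same purpose in \cite{DK}.

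\begin{theo}\label{th:max}
Assume \eqref{eq:cdi}. Then $\sum_{i=1}^n\delta_{nH_n(\teen_i)}$ converges in distribution to a Poisson point process of unit rate on $[0,\infty)$. In particular,
\[
\frac n{\mu(n)}\,\mu\Big(v_n\big(\max_{i\le n}\teen_i\big)\Big)\overset{d}{\to}Exp(1).
\]
\end{theo}

\begin{proof}
For $0<z<n$, define $t_n(z)$ by $nH_n(t_n(z))=z$. Then $\mu(v_n(t_n(z)))=z\mu(n)/n\to\infty$, so $t_n(z)\to0$ by \eqref{eq:cdi}. For $n\ge N$ we have $\P(\eren_t<N)\le\P(R^{(N)}_t<N)\le g_Nt$. Hence $\eren_{t_n(z)}\to\infty$ in probability.

Suppose that the $i$th jump of $\eren$ occurs at time $\tau_i$ and merges $k_i$ blocks out of $b_i$. Given $\eren$, the merging blocks are chosen uniformly at each jump. So
\begin{equation}\label{eq:V}
V_n(t):=\P(\teen_1>t\mid\eren)=\prod_{i:\tau_i\le t}\Big(1-\frac{k_i}{b_i}\Big).
\end{equation}
By Lemma \ref{lem:conc} below, $nV_n(t_n(z))\to z$ in probability.

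Fix $z_1,\dots,z_r>0$. Put $u_l=t_n(z_l)$ and $r_i=\#\{l:u_l\ge\tau_i\}$. On the event $\{\eren_{\max u_l}\ge N\}$, with $N\ge2r$,
\begin{align*}
\P(\teen_1>u_1,\dots,\teen_r>u_r\mid\eren)&=\prod_i\prod_{j=0}^{r_i-1}\frac{b_i-k_i-j}{b_i-j}\\
&=\prod_{l=1}^rV_n(u_l)\ \prod_i\prod_{j=0}^{r_i-1}\Big(1-\frac{jk_i}{(b_i-k_i)(b_i-j)}\Big).
\end{align*}
The last double product is at most $1$. As $b_i-j\ge b_i/2$ and $b_i-k_i=b_{i+1}-1$, it is at least
\[
1-r^2\sum_{i:r_i\ge1}\Big(\frac1{b_{i+1}-1}-\frac1{b_i}\Big)\ge1-\frac{2r^2}{N-1}.
\]
Thus $n(n-1)\cdots(n-r+1)$ times the conditional probability tends to $z_1\cdots z_r$ in probability. This quantity is the $r$th conditional factorial moment measure of our point process, evaluated at $\prod_l[0,z_l)$.

Every subsequence has a further subsequence along which these convergences hold almost surely, for all $r$ and all rational $z_l$. Along it, the conditional laws converge almost surely to the Poisson law, by the method of moments. Taking expectations proves the theorem.
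\end{proof}

\begin{lem}\label{lem:conc}
For every $\Lambda$, $n\ge2$ and $t\ge0$, the variable \eqref{eq:V} satisfies
\[
\E\Big[\Big(\sqrt{V_n(t)/H_n(t)}-1\Big)^2\Big]\le e^{mt}-2e^{-2mt}+1.
\]
\end{lem}

\begin{proof}
Theorem \ref{th:tail} gives $\E[V_n(t)]\le e^{mt}H_n(t)$. So it is enough to show that $Q_n(t):=\E[\sqrt{V_n(t)}]$ is at least $e^{-2mt}\sqrt{H_n(t)}$. The backward equation is
\[
Q_b'=\sum_k\gamma_{b,k}\big(\sqrt{1-k/b}\;Q_{b-k+1}-Q_b\big).
\]
The function $F=\sqrt h$ is convex and nonincreasing in $y$. By \eqref{eq:dh} and \eqref{eq:pde}, it satisfies $y|\partial_yF|\le F$ and $\partial_tF=\psi(y)|\partial_yF|-\frac12\psi'(y)F$.

For $0\le u\le1$ we have $\sqrt{1-u}\ge1-u/2-u^2/2\ge1-u$. With $y=b-1$, we deduce from \eqref{eq:mom} and \eqref{eq:mom2} that
\begin{align*}
\sum_k\gamma_{b,k}\big(\sqrt{1-k/b}\,F(b-k,t)-F(y,t)\big)&\ge-\Big(\frac{\kappa(b)}2+m\Big)F+(\psi(y)-my)|\partial_yF|\\
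&\ge\partial_tF-2mF,
\end{align*}
where we used $\kappa(b)\le\psi'(y)$. So $e^{-2mt}F(b-1,t)$ is a subsolution, and the comparison principle concludes the proof.
\end{proof}

\end{document}
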